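\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Cores over Ramsey structures via minimal ages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tp}{tp}

\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sC}{\mathbb C}
\newcommand{\sS}{\mathbb S}
\newcommand{\sF}{\mathbb F}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Mottet and Pinsker that first-order reducts of $\omega$-categorical (or finitely bounded) homogeneous Ramsey structures are closed under taking model-complete cores.
\end{abstract}

\maketitle

\section{Introduction}

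\subsection{Model-complete cores}
A countable $\omega$-categorical structure is a \emph{model-complete core} if each of its endomorphisms agrees, on any given finite set, with an automorphism. Bodirsky~\cite{Cores} showed that every $\omega$-categorical structure $\sA$ is homomorphically equivalent to such a structure, and to only one up to isomorphism. This is \emph{the model-complete core of $\sA$}; a second proof of its existence was given in~\cite{BKOPP}. Homomorphically equivalent structures have the same constraint satisfaction problem, and the study of such a problem usually starts by passing to the core. It is therefore important to know which properties survive this step.

\subsection{Ramsey expansions}
One such property is being a first-order reduct of a homogeneous Ramsey structure, the hypothesis behind the method of canonical functions~\cite{BPT}. It is a real restriction: a recent preprint~\cite{Counterexample} constructs a finitely bounded homogeneous structure with no precompact Ramsey expansion. Bodirsky~\cite{Survey} asked whether Ramsey expansions are inherited by model-complete cores, and Mottet and Pinsker answered as follows.

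\begin{theorem}[Mottet and Pinsker~\cite{MP}]\label{thm:main}
Let $\sB$ be an $\omega$-categorical homogeneous Ramsey structure, and let $\sA$ be a first-order reduct of\/ $\sB$. Then $\sB$ has a substructure $\sB'$ such that:
\begin{itemize}
\item $\sB'$ is $\omega$-categorical, homogeneous and Ramsey, and the model-complete core of $\sA$ is a first-order reduct of\/ $\sB'$;
\item $\sB'$ is finitely bounded if\/ $\sB$ is.
\end{itemize}
\end{theorem}

The theorem has since been applied to complexity classifications~\cite{Smooth} and to interpretations~\cite{BBM}. Feller and Pinsker~\cite{FP} showed that in the finitely bounded case, $\sB'$ and the core can be computed.

The proof in~\cite{MP} constructs a special endomorphism of $\sA$. It starts in a minimal closed left ideal of $\End(\sA)$, and obtains a canonical function from the extreme amenability of $\Aut(\sB)$ and the canonisation lemma. A limit of powers of this function, taken in a compact quotient of $B^B$, is \emph{range-rigid} and again lies in a minimal closed left ideal. The properties of $\sB'$ are then derived from this limit.

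\subsection{Results}
We prove Theorem~\ref{thm:main} without constructing a special endomorphism. Among the subsets of $\sB$ into which $\sA$ maps homomorphically, we take one of minimal age, and we show that \emph{any} such choice works. The reason is that by minimality, a homomorphism into this set cannot miss any of its types. Where it acts on types, it is therefore a surjection of a finite set onto itself, and so is injective. The Ramsey property and the finite bounds each follow from this in a few lines.

Minimal left ideals, extreme amenability, the canonisation lemma and range-rigidity all disappear from the argument. Besides the basic facts on $\omega$-categoricity, we use only Fra\"iss\'e's theorem and the lemmas of K\H{o}nig and Zorn. As in~\cite{MP}, the existence of the core is proved along the way. We do not produce the range-rigid function itself, which is a useful by-product of~\cite{MP} but is not part of the theorem.

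Several of the ideas have earlier sources. Passing to a minimal age and counting is how Kechris, Pestov and Todor\v{c}evi\'c~\cite[Theorem~10.7]{KPT} and Nguyen Van Th\'e~\cite[Theorem~6]{NVT} shrink a Ramsey expansion to one with the expansion property; see also Hadek's cores of expansions~\cite{Hadek}. Our Lemma~\ref{lem:minimal}(2) is an expansion property for homomorphisms. That Ramsey classes amalgamate is an observation of Ne\v{s}et\v{r}il~\cite{Nesetril}. The choice of bounds in Lemma~\ref{lem:bounded} and the back-and-forth system in Lemma~\ref{lem:core} follow~\cite{MP}, and the minimisation in the latter lemma is a finite form of the one in~\cite{BKOPP}. What we add is that a single minimal choice, over all homomorphic images, yields the Ramsey property, the bounds and the core together.

\section{Preliminaries}

Structures are relational and countable, possibly finite. A structure is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits on $n$-tuples for each $n$, and \emph{homogeneous} if its automorphisms extend all isomorphisms between finite substructures. Substructures are always induced, and $\sC[X]$ denotes the substructure of $\sC$ on $X$. The \emph{age} of $\sC$ is the class of finite structures that embed into $\sC$. We call $\sC$ \emph{finitely bounded} if its signature is finite and its age consists of the finite structures embedding no member of some finite set of finite structures, the \emph{bounds}.

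A \emph{copy} of $\sS$ in $\sC$ is an embedding $\sS\to\sC$. We call $\sC$ \emph{Ramsey} if for all $\sS,\sF$ in its age and every $2$-coloring of the copies of $\sS$ in $\sC$, there is a copy of $\sF$ in $\sC$ within which all copies of $\sS$ have the same color.

A class of structures has the \emph{amalgamation property} if for any embeddings $e_1\colon\sS\to\sF_1$ and $e_2\colon\sS\to\sF_2$ between its members, there are embeddings $j_1,j_2$ of $\sF_1,\sF_2$ into a common member with $j_1e_1=j_2e_2$. We use Fra\"iss\'e's theorem in the following form~\cite[Section~7.1]{Hodges}. If the age of a structure has the amalgamation property, then it is the age of a homogeneous structure. Moreover, a structure embeds into every homogeneous structure whose age contains its own.

From now on, $\sA$ and $\sB$ are as in Theorem~\ref{thm:main}, with common domain $B$. The \emph{type} $\tp(a)$ of a finite tuple $a$ over $B$ is its orbit under $\Aut(\sB)$, and $a\equiv b$ means $\tp(a)=\tp(b)$. By homogeneity, $a\equiv b$ if and only if $a$ and $b$ satisfy the same atomic formulas in $\sB$. The relations of $\sA$ are finite unions of types, so they have quantifier-free definitions in $\sB$, and $\Aut(\sB)\subseteq\End(\sA)$. For $X\subseteq B$, let $T_n(X)$ be the finite set of types of tuples in $X^n$, and let $T(X):=\bigcup_{n\geq1}T_n(X)$. Thus $T(X)$ is just an encoding of the age of $\sB[X]$.

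The Ramsey property of $\sB$ will be used once, in its usual form for several types and colors.
\begin{itemize}
\item[(R)] For every coloring $\chi$ of $B^n$ with finitely many colors and every finite $V\subseteq B$, there is $\alpha\in\Aut(\sB)$ such that for $a\in V^n$, the color $\chi(\alpha(a))$ depends only on $\tp(a)$.
\end{itemize}
To recall why this holds, note that the tuples of a type $p$ correspond to the copies of one finite structure. By compactness, for each finite $V$ there is hence a finite $W$ which, under any $2$-coloring of its tuples of type $p$, contains a monochromatic copy of $\sB[V]$. Iterate this once for each pair of a type $p\in T_n(B)$ and a color $c$, coloring tuples by whether $\chi$ takes the value $c$. The resulting copy of $\sB[V]$ extends to an automorphism $\alpha$ by homogeneity.

\section{The Proof}

\subsection{Minimal targets}

\begin{definition}
A set $D\subseteq B$ is a \emph{target} if there is a homomorphism $\sA\to\sA[D]$. A target $D$ is \emph{minimal} if no target $D'$ satisfies $T(D')\subsetneq T(D)$.
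\end{definition}

For example, if $\sA$ is the random graph and $\sB$ is the ordered random graph, then the minimal targets are the infinite cliques, whatever their order type.

\begin{lemma}\label{lem:minimal}\leavevmode
\begin{enumerate}
\item A minimal target exists.
\item If $D$ is a minimal target and $n\geq 1$, then there is a finite set $U_n\subseteq D$ such that $T_n(e[U_n])=T_n(D)$ for all $e\in\End(\sA[D])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a set $K$ of types \emph{sufficient} if for every finite $X\subseteq B$ there is $f\in\End(\sA)$ with $T(f[X])\subseteq K$. If $D$ is a target, then $T(D)$ is sufficient. Conversely, every sufficient $K$ contains $T(D)$ for some target $D$. To see this, enumerate $B$ as $b_1,b_2,\ldots$ The types of the tuples $f(b_1,\ldots,b_n)$, where $f\in\End(\sA)$ and $T(f[\{b_1,\ldots,b_n\}])\subseteq K$, form a tree under restriction, with finite non-empty levels. By K\H{o}nig's lemma it has an infinite branch, witnessed by $f_1,f_2,\ldots$ Composing these successively with automorphisms of $\sB$, we make $f_{n+1}$ agree with $f_n$ on $b_1,\ldots,b_n$. Their limit is an endomorphism of $\sA$, and its range is the required target. Hence the minimal sufficient sets are exactly the sets $T(D)$ with $D$ a minimal target.

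(1) For a fixed finite $X$, the set $T(f[X])$ takes only finitely many values as $f$ varies. So the intersection of a chain of sufficient sets is sufficient. Since $T(B)$ is sufficient, Zorn's lemma gives a minimal sufficient set.

(2) For $p\in T_n(D)$, the set $T(D)\setminus\{p\}$ is not sufficient. Hence there is a finite $X_p\subseteq B$ such that $p\in T(f[X_p])$ for every homomorphism $f\colon\sA\to\sA[D]$. Fix one such homomorphism $h$, let $U_n$ be the union of the sets $h[X_p]$ for $p\in T_n(D)$, and take $f=eh$.
\end{proof}

In the next four lemmas, $D$ is any minimal target, and the sets $U_n$ are those of Lemma~\ref{lem:minimal}.

\subsection{From minimality to the Ramsey property and finite bounds}

The following counting argument is the heart of the proof.

\begin{lemma}\label{lem:count}
Let $V\subseteq B$ be finite, and let $\chi$ color $D^n$ with finitely many colors. Then there is a homomorphism $f\colon\sA\to\sA[D]$ such that for all $a,b\in V^n$ whose types lie in $T_n(D)$,
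\[
f(a)\equiv f(b)\quad\Longrightarrow\quad a\equiv b\ \text{ and }\ \chi(f(a))=\chi(f(b)).
\]
\end{lemma}
\begin{proof}
We may assume that $U_n\subseteq V$; in particular $T_n(D)\subseteq T_n(V)$. Take a homomorphism $h\colon\sA\to\sA[D]$, and color each $a\in B^n$ by the pair $(\tp(h(a)),\chi(h(a)))$. Let $\alpha$ be given by~(R), and put $f:=h\alpha$. For $a\in V^n$, both $\tp(f(a))$ and $\chi(f(a))$ then depend only on $\tp(a)$. In particular, $\tp(a)\mapsto\tp(f(a))$ defines a map from $T_n(D)$ to itself. It is surjective, by Lemma~\ref{lem:minimal}(2) applied to $f|_D$. Since $T_n(D)$ is finite, it is injective. Thus $f(a)\equiv f(b)$ implies $a\equiv b$, which implies $\chi(f(a))=\chi(f(b))$.
\end{proof}

\begin{lemma}\label{lem:Ramsey}
The structure $\sB[D]$ is Ramsey, and its age has the amalgamation property.
\end{lemma}
\begin{proof}
Let $\sS,\sF$ be in the age of $\sB[D]$, of sizes $n$ and $k$. The copies of $\sS$ in $\sB[D]$ correspond to the tuples in $D^n$ of a certain type $p$. Extend a given $2$-coloring of these to a $2$-coloring $\chi$ of $D^n$, and apply Lemma~\ref{lem:count} with $V=U_k$. As $U_k\subseteq D$, all tuples of type $p$ in $f[U_k]$ have the same color. By Lemma~\ref{lem:minimal}(2), $f[U_k]$ contains a copy of $\sF$. So $\sB[D]$ is Ramsey.

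Now let $e_1\colon\sS\to\sF_1$ and $e_2\colon\sS\to\sF_2$ be embeddings in the age. Color a copy of $\sS$ in $\sB[D]$ red if it equals $je_1$ for some copy $j$ of $\sF_1$ in $\sB[D]$, and blue otherwise. Some finite substructure of $\sB[D]$ embeds both $\sF_1$ and $\sF_2$. A monochromatic copy of it contains copies $j_1,j_2$ of $\sF_1,\sF_2$. Since $j_1e_1$ is red, so is $j_2e_2$. Hence $j_2e_2=je_1$ for some $j$, and the ranges of $j$ and $j_2$ together form an amalgam.
\end{proof}

\begin{lemma}\label{lem:bounded}
If\/ $\sB$ is finitely bounded, then $\sB[D]$ is finitely bounded.
\end{lemma}
\begin{proof}
Let $m\geq2$ bound the arities of the relations of $\sB$. To the bounds of $\sB$, add the structures of size at most $m$ that do not embed into $\sB[D]$; up to isomorphism there are finitely many. No member of the enlarged set embeds into $\sB[D]$.

Conversely, suppose that a finite structure embeds no member of this set. Then it is isomorphic to a substructure of $\sB$, enumerated by some $a\in B^k$. For every $I\in\{1,\ldots,k\}^m$, the corresponding $m$-tuple $a_I$ of entries of $a$ has its type in $T_m(D)$. Apply Lemma~\ref{lem:count} with $n=m$, a constant coloring, and $V$ consisting of $U_k$ and the entries of $a$. By Lemma~\ref{lem:minimal}(2), there is $b\in(U_k)^k$ with $f(b)\equiv f(a)$. For every $I$ we then have $f(a_I)\equiv f(b_I)$, and hence $a_I\equiv b_I$. Atomic formulas have at most $m$ variables, so $a\equiv b$. As $b\in D^k$, the given structure embeds into $\sB[D]$.
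\end{proof}

\subsection{From minimality to the core}

\begin{lemma}\label{lem:core}
If\/ $\sB[D]$ is homogeneous, then it is $\omega$-categorical, and $\sA[D]$ is the model-complete core of $\sA$.
\end{lemma}
\begin{proof}
By homogeneity, two tuples over $D$ lie in the same orbit of $\Aut(\sB[D])$ if and only if they have the same type. So $\sB[D]$ is $\omega$-categorical. The quantifier-free formulas defining $\sA$ in $\sB$ also define $\sA[D]$ in $\sB[D]$. Hence $\sA[D]$ is $\omega$-categorical too, and $M:=\End(\sA[D])$ contains $\Aut(\sB[D])$.

Call a tuple $a$ over $D$ \emph{reversible} if for every $e\in M$ there is $e'\in M$ with $e'e(a)=a$. We claim that every $a\in D^n$ is reversible. Let $u$ enumerate $U_n$. For $g\in M$, the set $Mg(u):=\{eg(u)\mid e\in M\}$ is a union of orbits of $\Aut(\sB[D])$; choose $g$ so that the number of these orbits is least. For every $e\in M$, the inclusion $Meg(u)\subseteq Mg(u)$ is then an equality, so $g(u)$ is reversible. Therefore all tuples over $g[U_n]$ are reversible, and so are their images under $\Aut(\sB[D])$. By Lemma~\ref{lem:minimal}(2), these images include all of $D^n$. This proves the claim.

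Consider the restrictions of elements of $M$ to finite sets. By the claim, each of them has an inverse of the same kind, and so is a partial isomorphism of $\sA[D]$. Each can be extended to any further point of the domain, and by passing to inverses, to any further point of the range. By back-and-forth, each extends to an automorphism. Thus $\sA[D]$ is a model-complete core. It is homomorphically equivalent to $\sA$ because it is a substructure of $\sA$ and $D$ is a target.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a minimal target $D_0$, by Lemma~\ref{lem:minimal}. By Lemma~\ref{lem:Ramsey} and Fra\"iss\'e's theorem, some homogeneous structure $\sB'$ has the same age as $\sB[D_0]$. It embeds into $\sB$, so we may assume that $\sB'=\sB[D]$ for some $D\subseteq B$. Also $\sB[D_0]$ embeds into $\sB[D]$. This embedding preserves types, and is therefore a homomorphism $\sA[D_0]\to\sA[D]$. Hence $D$ is a target, and it is minimal since $T(D)=T(D_0)$.

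We can thus apply the lemmas to $D$. By Lemma~\ref{lem:Ramsey}, $\sB'$ is Ramsey. By Lemma~\ref{lem:core}, it is $\omega$-categorical, and its first-order reduct $\sA[D]$ is the model-complete core of $\sA$. By Lemma~\ref{lem:bounded}, it is finitely bounded whenever $\sB$ is.
\end{proof}

\end{document}
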